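# Resolvability of pseudocompact and countably compact spaces in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every crowded pseudocompact space is $\omega_1$-resolvable, indeed $\min\{\mathfrak c,\aleph_{\omega+1}\}$-resolvable. We also prove that every crowded feebly compact $\pi$-regular space is resolvable, and that every crowded countably compact regular space is $\mathfrak c$-resolvable. No bound on cellularity is assumed.

## 1. Introduction

Spaces are nonempty and Hausdorff, and pseudocompact spaces are Tychonoff. A space is:

- *crowded* if it has no isolated points;
- *$\mu$-resolvable* if it has $\mu$ pairwise disjoint dense subsets, and *resolvable* if it is 2-resolvable;
- *$\pi$-regular* if every nonempty open set contains the closure of a nonempty open set;
- *feebly compact* if every locally finite family of open sets is finite.

For Tychonoff spaces, feeble compactness is pseudocompactness.

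### Known results

Comfort and García-Ferreira [2] asked whether every crowded pseudocompact space is resolvable. Pavlov [10] asked the same for regular feebly compact spaces. For crowded pseudocompact spaces, van Mill [8] proved $\mathfrak c$-resolvability in the ccc case, and Ortiz-Castillo and Tomita [9] proved resolvability when the cellularity is at most $\mathfrak c$.

The strongest result I know is due to Juhász, Soukup and Szentmiklóssy [6]. Let $\Phi(\lambda,\mu)$ say that the $\omega$th power of the discrete space $\lambda$ has a $\mu$-coloring in which every Cantor set gets all colors. Let $\hat c(X)$ be the least cardinal that is not the size of a disjoint family of nonempty open sets. They proved:

> A crowded feebly compact $\pi$-regular space $X$ is $\mu$-resolvable if $\Phi(\lambda,\mu)$ holds for all $\lambda<\hat c(X)$.

As explained in [6], $\Phi(\lambda,\mathfrak c)$ holds for $\lambda<\mathfrak c^{+\omega}$. It holds for all $\lambda$ if $\nu^\omega=\nu^+$ and $\square_\nu$ hold at every singular $\nu$ of countable cofinality. The ZFC problem remained open even for $\mu=2$; see Lipin [7]. Juhász, van Mill, Soukup and Szentmiklóssy [4, §3] recently conjectured that ZFC proves $\omega$-resolvability of crowded pseudocompact spaces.

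Crowded countably compact regular spaces are $\omega_1$-resolvable by Pytkeev [11], and [5] extends this to $\pi$-regular spaces. Whether the regular ones are $\mathfrak c$-resolvable was asked in [5, Problem 3.7] and again in [6].

### New results

**Theorem A.** *Let $X$ be crowded and pseudocompact, and let $2\le\mu\le\mathfrak c$. Suppose that each uncountable regular $\kappa<\mu$ satisfies at least one of the following:*

1. *the set $\{2^\rho:\omega\le\rho<\kappa\}$ is finite;*
2. *$\Phi(\lambda,\mu)$ holds for all $\lambda<\hat c(X)$ with $\lambda\le 2^{<\kappa}$.*

*Then $X$ is $\mu$-resolvable.*

Alternative (2) recovers the Tychonoff case of [6]. Alternative (1) is automatic for $\kappa=\aleph_n$, which gives the following.

**Corollary (ZFC).** *Every crowded pseudocompact space is $\min\{\mathfrak c,\aleph_{\omega+1}\}$-resolvable, and in particular $\omega_1$-resolvable. It is $\mathfrak c$-resolvable if $\mathfrak c\le\aleph_{\omega+1}$ or $2^{<\mathfrak c}=\mathfrak c$, for example under CH or Martin's Axiom.*

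This answers the question of [2] and proves the conjecture of [4].

**Theorem B.** *In ZFC, every crowded feebly compact $\pi$-regular space is resolvable. Under GCH, every such space is $\mathfrak c$-resolvable.*

**Theorem C (ZFC).** *Every crowded countably compact regular space is $\mathfrak c$-resolvable.*

These answer Pavlov's question and the $\mathfrak c$-resolvability question of [5]. I do not settle whether the remaining hypothesis of Theorem A can be dropped when $\mu>\aleph_{\omega+1}$, or whether Theorem A extends to all feebly compact $\pi$-regular spaces.

Trees of open sets and the boundaries of their branches are taken from [6]. The new approach is to study which sequences are added by forcing with the open sets. The minimization of ordinal bounds in §§5–6 is in the spirit of the Galvin–Hajnal and Shelah arguments in cardinal arithmetic.

## 2. Preliminaries

Call a space *admissible* if it is crowded, feebly compact and $\pi$-regular. Nonempty regular closed subspaces of admissible spaces are admissible.

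A *cluster point* of a sequence or family of sets is a point each of whose neighborhoods meets infinitely many of its terms. In a feebly compact space, every sequence $(V_n)$ of nonempty open sets has a cluster point. If $V_n\subseteq W_n$ and $\overline{W_{n+1}}\subseteq W_n$ for all $n$, every such point lies in $\bigcap_nW_n$. Consequently admissible spaces are Baire, and a Cantor scheme shows that their nonempty open sets have size at least $\mathfrak c$.

Colorings of a space may be partial. We use three standard facts.

**(F1)** If every nonempty open set contains a $\mu$-resolvable subspace, then the space is $\mu$-resolvable. (Take a maximal disjoint family of such subspaces.) Hence an admissible space that is not $\mu$-resolvable has a regular closed subspace with no $\mu$-resolvable subspace.

**(F2)** (Bernstein's argument; cf. [1].) Let $\lambda$ be infinite. Given at most $\lambda$ sets, each of size at least $\lambda$, there is a $\lambda$-coloring in which each of them gets all colors. In particular, a metrizable space of size at most $\mathfrak c$ has a *Bernstein coloring*: a $\mathfrak c$-coloring in which every Cantor set gets all colors.

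**(F3)** (Solovay's splitting theorem [3].) If $\operatorname{cf}u>\omega$ and $\mu\le\operatorname{cf}u$, there is $c_u:u\to\mu$ such that every club in $u$ contains ordinals of cofinality $\omega$ of every color.

### Forcing

Let $\mathbb P$ be the set of nonempty open subsets of an admissible space $X$, ordered by inclusion. Its members are *conditions*. We write $\mathbf V$ for the ground model and $G$ for a generic filter. Forcing is only a tool: all colorings are constructed in $\mathbf V$.

Sequences in $\mathbf V[G]$ will always have their terms in $\mathbf V$. A sequence is *new* if it is not in $\mathbf V$, and *fresh* if it is new but its proper initial segments are in $\mathbf V$. Since $\mathbb P$ is atomless, it adds a new sequence.

Let $[\![\varphi]\!]$ be the union of all conditions forcing $\varphi$. If $\dot b$ names an element of $\mathbf V$, the open sets $[\![\dot b=b]\!]$ are pairwise disjoint. Their union $D(\dot b)$ is dense in $X$. We call $b$ the *value of $\dot b$ at $p$* if $p\in[\![\dot b=b]\!]$.

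By $\pi$-regularity, the regular open sets are dense in $\mathbb P$, and every member of $G$ contains the closure of a member of $G$. The usual characterization of distributivity therefore applies: if $\mathbb P$ adds no new $\rho$-sequences, then any intersection of $\rho$ dense, downward closed sets of conditions is dense.

## 3. Fresh sequences and trees

Let $X$ be admissible and let $\kappa$ be an infinite regular cardinal. Suppose a condition $W_*$ forces that $\dot x$ is a fresh $\kappa$-sequence. Put
$$D_\alpha=W_*\cap D(\dot x{\restriction}\alpha),$$
and let $T_\alpha$ be the set of values of $\dot x{\restriction}\alpha$ at points of $D_\alpha$.

Let $E=\{\delta\le\kappa:\operatorname{cf}\delta=\omega\}$. For $\delta\in E$, fix an increasing cofinal sequence $(\delta_n)$ in $\delta$, and put
$$Y_\delta=\bigcap_{\alpha<\delta}D_\alpha\setminus D_\delta,\qquad Z_\delta=\prod_nT_{\delta_n},$$
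where the factors are discrete. The sets $D_\alpha$ decrease, so the $Y_\delta$ are pairwise disjoint.

For $p\in Y_\delta$, let $s(p)\in Z_\delta$ list the values of the names $\dot x{\restriction}\delta_n$ at $p$. Say that $W$ *realizes* $K\subseteq Z_\delta$ if $K\subseteq s[W\cap Y_\delta]$.

**Lemma 3.1.** *Let $W\subseteq W_*$ be a condition. If $\kappa=\omega$, then $W$ realizes a Cantor set in $Z_\omega$. If $\kappa>\omega$, there is a club $C\subseteq\kappa$ such that $W$ realizes a Cantor set in $Z_\delta$ for every $\delta\in C\cap E$.*

*Proof.* For each condition $U\subseteq W_*$ and each $\alpha<\kappa$, choose $\beta(U,\alpha)\in[\alpha,\kappa)$ and two conditions $U^{\alpha,0},U^{\alpha,1}$, with closures in $U$, that decide $\dot x{\restriction}\beta(U,\alpha)$ differently. This is possible because $U$ does not decide $\dot x$.

Let $\mathcal W_\delta$ be the closure of $\{W\}$ under the operations $U\mapsto U^{\alpha,i}$ for $\alpha<\delta$ and $i<2$. Consider $\delta\in E$ such that $\beta(U,\alpha)<\delta$ for all $U\in\mathcal W_\delta$ and $\alpha<\delta$. This closure property holds for $\delta=\omega$ if $\kappa=\omega$, and on a club if $\kappa>\omega$.

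For $t\in2^{<\omega}$ define $W_\emptyset=W$ and $W_{t^\frown i}=(W_t)^{\delta_{|t|},i}$. For $z\in2^\omega$, choose a cluster point $p_z$ of the sets
$$V_n=W_{(z\restriction n)^\frown(1-z(n))}.$$
Then $p_z\in\bigcap_nW_{z\restriction n}$, so $p_z\in D_\alpha$ for all $\alpha<\delta$. Every neighborhood of $p_z$ meets both $V_n$ and $W_{z\restriction(n+1)}$ for some $n$, so it does not decide $\dot x{\restriction}\delta$. Thus $p_z\in W\cap Y_\delta$.

The map $z\mapsto s(p_z)$ is continuous, since its $n$th coordinate depends only on $z{\restriction}(n+1)$. It is injective, since all the splittings occur below $\delta$. ∎

**Corollary 3.2.**

(a) *If $\kappa>\omega$, then $W_*$ is $\kappa$-resolvable.*

(b) *If every $Z_\delta$ has a $\mu$-coloring in which each Cantor set gets all colors, then $W_*$ is $\mu$-resolvable. In particular, $W_*$ is $\mathfrak c$-resolvable if $|T_\alpha|\le\mathfrak c$ for all $\alpha<\kappa$.*

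(c) *If an admissible space has no $\mathfrak c$-resolvable subspace, then its forcing adds no subsets of $\omega$ or of $\omega_1$.*

*Proof.* For (a), give the points of $Y_\delta$ the color $c_\kappa(\delta)$ from (F3). For (b), give $p$ the color of $s(p)$. For (c), first apply (b) to a new element of $2^\omega$. As there is none, a new element of $2^{\omega_1}$ would be fresh, and (b) applies again. ∎

A *tree of height $\kappa$ on $X$*, where $\kappa$ is infinite and regular, is a sequence $\langle\mathcal A_\alpha:\alpha<\kappa\rangle$ of families of nonempty regular open sets, called *nodes*, such that:

- **(T0)** $\mathbb P$ adds no new sequences of length less than $\kappa$.
- **(T1)** The members of $\mathcal A_\alpha$ have pairwise disjoint closures and dense union.
- **(T2)** If $\beta<\alpha$, the closure of each member of $\mathcal A_\alpha$ lies in a member of $\mathcal A_\beta$.
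- **(T3)** The *generic branch* $\dot a$, whose $\alpha$th term is the member of $\mathcal A_\alpha\cap G$, is forced to be fresh.

**Lemma 3.3.** *Every admissible space has a regular closed subspace carrying a tree.*

*Proof.* Let $\kappa$ be least such that some condition $W$ forces some $\dot x$ to be a new $\kappa$-sequence. Then $\kappa$ is a limit ordinal. It is regular, since restrictions of $\dot x$ to cofinally many lengths form a new sequence of length $\operatorname{cf}\kappa$.

Replace the space by $\overline W$, whose forcing is equivalent to $\mathbb P$ below $W$. Now (T0) holds and $\dot x$ is forced to be new.

At stage $\alpha$, consider the regular open conditions that decide $\dot x(\alpha)$ and satisfy (T2). They are dense, by distributivity and $\pi$-regularity. Let $\mathcal A_\alpha$ be a maximal family of them with pairwise disjoint closures. Its union is dense by $\pi$-regularity. The generic branch determines $\dot x$, so (T3) holds. ∎

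Suppose the tree has height $\omega$. The *children* of $A\in\mathcal A_n$ are the members of $\mathcal A_{n+1}$ contained in $A$. Let $L_A$ be the closed set of cluster points of the family of children of $A$. Then
$$L_A\subseteq\overline A\setminus\bigcup\mathcal A_{n+1}.\tag{3.1}$$

**Lemma 3.4.** *Let the admissible space $X$ carry a tree of height $\omega$.*

(a) *If $A\ne A'$ are nodes whose levels have the same parity, then $L_A\cap L_{A'}=\emptyset$.*

(b) *If $X$ has no $\mathfrak c$-resolvable subspace, then $\bigcup_AL_A$ is dense.*

*Proof.* Part (a) follows from (3.1), (T1) and (T2).

If (b) fails, choose a condition $W$ inside a member of $\mathcal A_0$ such that $\overline W$ misses every $L_A$. By feeble compactness, $W$ meets only finitely many children of each node. Hence it meets only finitely many nodes on each level. Corollary 3.2(b), applied to $\dot a$ below $W$, makes $W$ $\mathfrak c$-resolvable, a contradiction. ∎

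### Proof of Theorem B

If the first assertion fails, (F1) and Lemma 3.3 give an admissible space that carries a tree and has no resolvable subspace. By Corollary 3.2(a), the tree has height $\omega$. The set $\bigcup_AL_A$ is dense by Lemma 3.4. The set $\bigcap_n\bigcup\mathcal A_n$ is dense by the Baire property. They are disjoint by (3.1), a contradiction.

Now assume GCH. By (F1), it suffices to find a $\mathfrak c$-resolvable open set in every admissible space. Let $\lambda$ be the least cardinal such that some $W_*$ forces some $\dot x:\lambda\to2$ to be new. Then $\dot x$ is forced by $W_*$ to be fresh. If $\lambda=\omega$, use Corollary 3.2(b). If $\operatorname{cf}\lambda>\omega$, apply Corollary 3.2(a) to a cofinal sequence of restrictions of $\dot x$.

Otherwise, let $(\lambda_n)$ be an increasing sequence of infinite cardinals cofinal in $\lambda$. For each condition $U\subseteq W_*$ and each $n$, there is $k\ge n$ such that $\dot x{\restriction}\lambda_k$ has at least $\lambda_n$ possible values below $U$. If not, these restrictions would form a new subset of a ground-model set of size less than $\lambda$.

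So below any $W\subseteq W_*$ we can choose conditions $W_t$, for $t\in\bigcup_k\prod_{n<k}\lambda_n$, as follows. The sets $W_{t^\frown i}$ have closures in $W_t$, and they decide distinct initial segments $x_{t^\frown i}$ of $\dot x$ of a common length at least $\lambda_{|t|}$.

For $z\in\prod_n\lambda_n$, the set $\bigcap_kW_{z\restriction k}$ is nonempty. At each of its points, the values of the names $\dot x{\restriction}\beta$, $\beta<\lambda$, have union $x_z=\bigcup_{k>0}x_{z\restriction k}$. The set of all $x_z$ has size $\lambda^+$. By GCH there are at most $\lambda^+$ systems $\langle x_t\rangle$, hence at most $\lambda^+$ such sets. Color them using (F2), and give each point of $W_*\cap\bigcap_{\beta<\lambda}D(\dot x{\restriction}\beta)$ the color of the union of its values. This shows that $W_*$ is $\lambda^+$-resolvable. ∎

## 4. Proof of Theorem C

By (F1), it suffices to derive a contradiction from a crowded countably compact regular space $X$ with no $\mathfrak c$-resolvable subspace. Let $F$ be any nonempty closed crowded subspace of $X$. Then $F$ is admissible.

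**Step 1.** *The set $P$ of points of countable $\pi$-character in $F$ is nowhere dense in $F$.*

Otherwise $P$ is dense in a nonempty relatively open set $U$. Shrink $U$ so that all its nonempty open subsets have size $|U|\ge\mathfrak c$. The local $\pi$-bases at points of $P\cap U$ give a $\pi$-base of $U$ of size at most $|U|$. By (F2), $U$ is $\mathfrak c$-resolvable, a contradiction.

**Step 2.** *There is a disjoint family $\mathcal H(F)$ of nonempty closed crowded subsets of $F$, labeled by natural numbers, such that every nonempty open subset of $F$ meets two members with different labels.*

By Step 1 and Lemma 3.3, every nonempty open subset of $F$ contains a regular closed set $F'$ that misses $P$ and carries a tree, say of height $\kappa$. No point has countable $\pi$-character in $F'$, since it would then have countable $\pi$-character in $F$. Working in $F'$, we define disjoint closed *pieces* with labels.

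Suppose $\kappa=\omega$. By Lemma 3.4, for one of the two parities, the sets $L_A$ at levels of that parity are disjoint and have somewhere dense union. Take the nonempty ones as pieces, labeled by their levels. By (3.1), the pieces on any one level have nowhere dense union. Hence there is a nonempty open set all of whose nonempty open subsets meet pieces with different labels.

Suppose $\kappa>\omega$. Apply Lemma 3.1 to $\dot a$. For $\delta\in E$, the set $\bigcap_{\alpha<\delta}D_\alpha$ is the disjoint union of the closed sets
$$Q=\bigcap_{\alpha<\delta}A_\alpha,\qquad A_\alpha\in\mathcal A_\alpha.$$
Also $Q\cap D_\delta=\operatorname{int}Q$, because nodes are regular open. So $Y_\delta$ is the disjoint union of the boundaries $\partial Q$. Take the nonempty boundaries as pieces, labeled by $c_\kappa(\delta)\in\{0,1\}$ from (F3). By Lemma 3.1, every nonempty open set meets pieces with both labels.

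In both cases every piece $H$ is crowded. Suppose instead that $p$ is isolated in $H$, and choose an open $O\ni p$ with $\overline O\cap H=\{p\}$. There are nonempty open sets $V_n\subseteq O$ all of whose cluster points lie in $H$:

- if $H=L_A$, intersect $O$ with infinitely many distinct children of $A$ that meet it;
- if $H=\partial Q$, take $V_n=(O\cap A_{\delta_n})\setminus Q$.

Thus $p$ is the only cluster point of $(V_n)$. Every closed neighborhood $N$ of $p$ contains some $V_n$, since otherwise the sets $V_n\setminus N$ would have a cluster point other than $p$. By regularity, $p$ has countable $\pi$-character in $F'$, a contradiction.

Choose a nonempty $F$-open set $W\subseteq F'$ all of whose nonempty open subsets meet two labels. Replace each piece $H$ meeting $W$ by the crowded closed set $\overline{H\cap W}$, and discard the others. We obtain a family of subsets of $\overline W$ that works for the open subsets of $W$.

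Such sets $W$ form a $\pi$-base of $F$. A maximal family of them with pairwise disjoint closures has dense union. Combining the corresponding families gives $\mathcal H(F)$.

**Step 3.** Put $\mathcal H_0=\{X\}$ and $\mathcal H_{k+1}=\bigcup_{F\in\mathcal H_k}\mathcal H(F)$. A point $p\in\bigcap_k\bigcup\mathcal H_k$ lies in a unique member of each $\mathcal H_k$, so it determines a sequence of labels $\ell(p)\in\omega^\omega$. Give $p$ the Bernstein color of $\ell(p)$.

Let $W\subseteq X$ be nonempty and open. Put $F_\emptyset=X$, and recursively choose $F_{t^\frown0},F_{t^\frown1}\in\mathcal H(F_t)$ that meet $W$ and have different labels. For $z\in2^\omega$, countable compactness gives a point
$$p_z\in\overline W\cap\bigcap_kF_{z\restriction k}.$$
The map $z\mapsto\ell(p_z)$ is continuous and injective. Hence $\overline W$ gets all $\mathfrak c$ colors. By regularity, $X$ is $\mathfrak c$-resolvable, a contradiction. ∎

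## 5. Stable open sets

In this section $X$ is admissible, $2\le\mu\le\mathfrak c$, and **$X$ has no $\mu$-resolvable subspace**. Consequently:

**(†)** For every partial $\mu$-coloring of $X$, the conditions whose closures omit a color are dense in $\mathbb P$.

Cofinalities and $\mathfrak c$ are computed in $\mathbf V$. For ordinals $u$ with $\operatorname{cf}u>\mathfrak c$, fix $c_u:u\to\mu$ as in (F3).

Let $\mathcal B=\langle B_\eta:\eta<\nu\rangle$ be a sequence of pairwise disjoint open sets, some possibly empty. Put
$$O_\xi=\bigcup_{\eta<\xi}B_\eta,\qquad r(p)=\min\{\xi\le\nu:p\in\overline{O_\xi}\},$$
where the minimum exists. If $r(p)$ is a limit ordinal, then $p$ is a cluster point of $\mathcal B$. Indeed, otherwise $p\in\overline{B_\eta}$ for some $\eta<r(p)$, giving $r(p)\le\eta+1$.

A *system* is a triple $(\mathcal B,u,\mathcal D)$, where $u\le\nu$, $\operatorname{cf}u>\mathfrak c$, and $\mathcal D$ is a nonempty countable family of open sets. A *challenge* is a pair $(\xi,D)\in u\times\mathcal D$. An open set $W$ *answers* it if
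$$\overline W\subseteq D\setminus\overline{O_\xi}.$$

Let $\mathcal K_0$ consist of the open sets meeting $O_u$. Let $\mathcal K_{\gamma+1}$ consist of those $W\in\mathcal K_\gamma$ for which every challenge is answered by some subset of $W$ belonging to $\mathcal K_\gamma$. Take intersections at limit stages.

Members of $\bigcap_\gamma\mathcal K_\gamma$ are *stable*. If $W$ is stable, every challenge is answered by a stable subset of $W$.

The other members of $\mathcal K_0$ are *unstable*. An unstable $W$ has a *rank* $\gamma$, given by $W\in\mathcal K_\gamma\setminus\mathcal K_{\gamma+1}$. Fix a challenge witnessing $W\notin\mathcal K_{\gamma+1}$, and call it *critical* for $W$. Then:

**(R)** If $W$ is unstable, and $W'\subseteq W$ belongs to $\mathcal K_0$ and answers the critical challenge of $W$, then $W'$ is unstable of smaller rank.

All these notions and choices are made in $\mathbf V$.

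**Lemma 5.1.** *Let $W$ be stable. Let $f_j$, $j<\omega$, be locally constant ordinal-valued functions, each defined on a dense open subset of $X$. For every $i<\mu$ there is $p\in\overline W\cap\bigcap\mathcal D$ such that:*

- *$r(p)$ is a limit ordinal below $u$, and $c_u(r(p))=i$;*
- *no defined value $f_j(p)$ lies in $[r(p),u)$.*

*Proof.* Enumerate $\mathcal D=\{D_k:k<\omega\}$. Take a continuous chain of length $\operatorname{cf}u$ of elementary submodels of a large $H(\chi)$, each of size less than $\operatorname{cf}u$ and containing all the data, such that the ordinals $\sup(M\cap u)$ form a club in $u$. By (F3), one of these models $M$ satisfies
$$\delta=\sup(M\cap u)<u,\qquad\operatorname{cf}\delta=\omega,\qquad c_u(\delta)=i.$$
Choose $\xi_k\in M\cap u$ cofinal in $\delta$.

By elementarity, choose stable sets $W=W_0\supseteq W_1\supseteq\cdots$, each in $M$, such that $W_{k+1}$ answers $(\xi_k,D_k)$. Each $W_k$ meets $O_u$. So in $M$ there are $\eta_k<u$ and a nonempty open $V_k\subseteq W_k\cap O_{\eta_k}$ on which $f_0,\dots,f_k$ are defined and constant.

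Let $p$ be a cluster point of $(V_k)$. It lies in every $\overline{W_k}$, hence in every $D_k\setminus\overline{O_{\xi_k}}$. It also lies in $\overline{O_\delta}$. Thus $r(p)=\delta$.

If $f_j(p)$ is defined, then $f_j$ is constant on a neighborhood of $p$. This neighborhood meets some $V_k$ with $k\ge j$, so $f_j(p)\in M$. Finally, $M\cap[\delta,u)=\emptyset$. ∎

**Lemma 5.2.** *Let $\kappa$ be uncountable and regular, and suppose $\mathbb P$ adds no subsets of $\kappa$. Let $\dot y$ name a $\kappa$-sequence. Assume either that $\kappa=\omega_1$, or that the sets $D(\dot y(\alpha))$ decrease with $\alpha$. Then it is forced that $\dot y{\restriction}S\in\mathbf V$ for some unbounded $S\subseteq\kappa$.*

*Proof.* We may assume that the terms of $\dot y$ are ordinals below some $\nu$. By hypothesis, $\kappa$ remains uncountable and regular, and having cofinality $\omega$ is absolute below $\kappa$. Also, no function $\kappa\to\mathfrak c$ is added, since it would be coded by a subset of $\kappa\times\omega$.

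For $\alpha<\kappa$ of cofinality $\omega$, let
$$\mathcal B^\alpha=\langle[\![\dot y(\alpha)=\eta]\!]:\eta<\nu\rangle,$$
with associated $O^\alpha_\xi$ and $r_\alpha$. Choose a nonempty countable subfamily $\mathcal D_\alpha$ of $\{D(\dot y(\beta)):\beta<\alpha\}$ with the same intersection. Put
$$R_\alpha=\Big\{p\in\bigcap\mathcal D_\alpha:r_\alpha(p)\text{ is a limit ordinal}\Big\}.$$
Since $R_\alpha$ misses $D(\dot y(\alpha))$, these sets are pairwise disjoint.

Given $f:\kappa\to\nu+1$ in $\mathbf V$, color $p\in R_\alpha$ by $c_{f(\alpha)}(r_\alpha(p))$ whenever this is defined. By (†) and Lemma 5.1:

**(∗)** Densely many conditions are stable for none of the systems $(\mathcal B^\alpha,f(\alpha),\mathcal D_\alpha)$.

Work in $\mathbf V[G]$. Take an elementary submodel $N$ of a large $H(\chi)$ containing $G$, all the data, and a sufficiently large rank-initial segment of $\mathbf V$. Choose it so that $\alpha=N\cap\kappa$ is an ordinal below $\kappa$ of cofinality $\omega$.

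Among the functions $f:\kappa\to\nu+1$ in $N\cap\mathbf V$ with $f(\alpha)\ge y(\alpha)$, choose one minimizing $u=f(\alpha)$. We show that $u=y(\alpha)$. Suppose $u>y(\alpha)$.

*Case 1: $\operatorname{cf}u\le\mathfrak c$.* This includes successor $u$. Take in $N\cap\mathbf V$ a family of maps $e_v:\mathfrak c\to v$ with cofinal range, for $0<v\le\nu$ with $\operatorname{cf}v\le\mathfrak c$. Let $i(\beta)$ be the least $i$ with $e_{f(\beta)}(i)\ge y(\beta)$, or $0$ if there is none. This function is in $N\cap\mathbf V$. So is $f'(\beta)=e_{f(\beta)}(i(\beta))$, taken to be $0$ where undefined. But $y(\alpha)\le f'(\alpha)<u$, contradicting minimality.

*Case 2: $\operatorname{cf}u>\mathfrak c$.* Consider the system $(\mathcal B^\alpha,u,\mathcal D_\alpha)$. Since $O^\alpha_u\in G$, every member of $G$ belongs to $\mathcal K_0$. By (∗) and elementarity, some member of $G\cap N$ is unstable. Choose such a $W$ of least rank, and let $(\xi,D)$ be its critical challenge.

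Let $q(\beta)$ be the ordinal in the critical challenge of $W$ for $(\mathcal B^\beta,f(\beta),\mathcal D_\beta)$, or $0$ where this is undefined. Then $q\in N\cap\mathbf V$ and $q(\alpha)=\xi<u$. Minimality of $u$ gives $\xi<y(\alpha)$.

The set $b=\{\beta:q(\beta)<y(\beta)\}$ belongs to $N\cap\mathbf V$. Hence some $U\in G\cap N$ forces $q(\beta)<\dot y(\beta)$ for all $\beta\in b$. Since $\alpha\in b$, the open set $U$ misses $O^\alpha_\xi$, and therefore misses its closure.

Also $D=D(\dot y(\gamma))$ for some $\gamma<\alpha$, so $D\in G\cap N$. Choose $W'\in G\cap N$ with $\overline{W'}\subseteq W\cap U\cap D$. By (R), $W'$ is unstable of smaller rank, a contradiction.

Thus $f(\alpha)=y(\alpha)$. The set $S=\{\beta:f(\beta)=y(\beta)\}$ belongs to $N$ and contains $N\cap\kappa$ as an element, so it is unbounded. It belongs to $\mathbf V$, and so does $y{\restriction}S=f{\restriction}S$. ∎

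## 6. Proof of Theorem A

Suppose the theorem fails. By (F1) and Lemma 3.3, we may assume that $X$ has no $\mu$-resolvable subspace and carries a tree of height $\kappa$. Passing to a regular closed subspace preserves the hypotheses of the theorem. All of §5 applies, and by Corollary 3.2(c), $\mathbb P$ adds no subsets of $\omega_1$.

### 6.1. The case $\kappa=\omega$

This is the only place where complete regularity is used. We shall compute the generic branch in $\mathbf V$, contradicting (T3).

Enumerate all nodes without repetition as $\langle B_\eta:\eta<\nu\rangle$. For a node $A$, obtain $\mathcal B^A$ from this sequence by replacing every term that is not a child of $A$ by $\emptyset$. Write $O^A_\xi$ and $r_A$ for the associated objects, and write $(A,u)$ for the system $(\mathcal B^A,u,\{X\})$. Its challenges are identified with ordinals below $u$. If $r_A(p)$ is a limit ordinal, then $p\in L_A$.

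In the extension, write $(A_n)$ for the generic branch, and define $g(n)$ by $A_{n+1}=B_{g(n)}$.

For each cozero set $C$, fix open sets $C^m$, $m<\omega$, with
$$\overline{C^m}\subseteq C=\bigcup_mC^m.$$

**Paths.** By recursion on $\alpha<\omega_1$, we shall construct in $\mathbf V$ disjoint families $\mathcal C_\alpha$ of nonempty cozero sets, each with dense union. A *path below $\alpha$* is a finite sequence
$$\sigma=\langle(\alpha_l,m_l,C_l):l<k\rangle,$$
where $\alpha_0<\dots<\alpha_{k-1}<\alpha$, $m_l<\omega$ and $C_l\in\mathcal C_{\alpha_l}$. Its *type* is $t(\sigma)=\langle(\alpha_l,m_l):l<k\rangle$. Put
$$U_\sigma=\bigcap_{l<k}C_l,\qquad W_\sigma=\bigcap_{l<k}C_l^{m_l},$$
with both equal to $X$ for the empty path. Then $\overline{W_\sigma}\subseteq U_\sigma$.

There are only countably many types below $\alpha$. For a fixed type $t$, the sets $U_\sigma$ with $t(\sigma)=t$ are pairwise disjoint and have dense union. Let $\dot\sigma_t$ name the unique path of type $t$ with $U_\sigma\in G$.

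We shall also define ordinals $u_\sigma(A)\le\nu$, for all paths $\sigma$ and nodes $A$, starting with $u_\emptyset(A)=\nu$. Once $u=u_\sigma(A)$ is defined, fix a set $\Xi_\sigma(A)\subseteq u$ as follows:

- If $\operatorname{cf}u\le\mathfrak c$, it is a cofinal subset of $u$ of size at most $\mathfrak c$.
- If $\operatorname{cf}u>\mathfrak c$ and $W_\sigma$ is $(A,u)$-unstable, it is the singleton of the critical challenge of $W_\sigma$.
- Otherwise it is empty.

Enumerate it as $\{\xi_\sigma(A,i):i<|\Xi_\sigma(A)|\}$.

**Stage $\alpha$.** First define two partial $\mu$-colorings $d_0,d_1$. Suppose $A\in\mathcal A_n$, $n\equiv\varepsilon\pmod2$, and $r_A(p)$ is a limit ordinal. Let $u$ be the least ordinal above $r_A(p)$ in
$$\{u_\sigma(A):\sigma\text{ is a path below }\alpha,\ p\in U_\sigma\}.$$
If $u$ exists and $\operatorname{cf}u>\mathfrak c$, put $d_\varepsilon(p)=c_u(r_A(p))$. Lemma 3.4(a) shows that this is well defined.

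Next, for a type $t$ below $\alpha$ and $n<\omega$, let $\dot h(t,n)$ name the least $i$ such that
$$\xi_{\dot\sigma_t}(\dot A_n,i)\ge\dot g(n),$$
or the symbol $*$ if there is none. This is a function from a countable ground-model set into $\mathfrak c\cup\{*\}$. Since no reals are added, it is forced to lie in $\mathbf V$.

Let $\mathcal C_\alpha$ be a maximal disjoint family of nonempty cozero sets $C$ such that $C$ decides $\dot h$, say as $h_C$, and $C$ omits a color of $d_0$ and a color of $d_1$. Its union is dense by (†) and complete regularity.

For $\sigma'=\sigma^\frown(\alpha,m,C)$ and $A\in\mathcal A_n$, put
$$u_{\sigma'}(A)=\xi_\sigma\big(A,h_C(t(\sigma),n)\big)$$
if the right side is defined. Otherwise put $u_{\sigma'}(A)=u_\sigma(A)$. This completes the recursion.

**Claim.** *If $\sigma'=\sigma^\frown(\alpha,m,C)$ and $u=u_\sigma(A)$ has cofinality greater than $\mathfrak c$, then $W_{\sigma'}$ is not $(A,u)$-stable.*

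Suppose it is stable. For each type $t$ below $\alpha$, define $f_t(p)=u_\tau(A)$ when $p\in U_\tau$ and $t(\tau)=t$. These are countably many locally constant functions on dense open sets, so Lemma 5.1 applies.

Each point $p$ supplied by that lemma lies in $\overline{W_{\sigma'}}\subseteq U_\sigma\cap C$. Thus $f_{t(\sigma)}(p)=u$, while no $f_t(p)$ lies in $[r_A(p),u)$. So $d_\varepsilon(p)=c_u(r_A(p))$, where $\varepsilon$ is the parity of the level of $A$. It follows that $C$ gets all colors of the stage $\alpha$ coloring $d_\varepsilon$. This contradiction proves the claim.

**Computing the branch.** In $\mathbf V[G]$, let $C_\alpha$ be the member of $\mathcal C_\alpha\cap G$, and let $m_\alpha$ be least with $C_\alpha^{m_\alpha}\in G$. By Lemma 5.2 for $\omega_1$, there are $\alpha_0<\alpha_1<\cdots$ such that
$$\langle(\alpha_k,m_{\alpha_k},C_{\alpha_k}):k<\omega\rangle\in\mathbf V.$$
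Let $\sigma_k$ be the initial segment of this sequence of length $k$. Then $W_{\sigma_k}\in G$, and $\sigma_k$ is the value of $\dot\sigma_{t(\sigma_k)}$.

Fix $n$, and write $A=A_n$ and $u_k=u_{\sigma_k}(A)$. If $\Xi_{\sigma_k}(A)$ has an element at least $g(n)$, then $u_{k+1}$ is such an element, and $u_{k+1}<u_k$. Otherwise $u_{k+1}=u_k$. So there are $k_0$ and $u\ge g(n)$ such that, for all $k\ge k_0$,
$$u_k=u\quad\text{and}\quad\Xi_{\sigma_k}(A)\subseteq g(n).$$

Suppose $u>g(n)$. Then $\Xi_{\sigma_{k_0}}(A)$ is not cofinal in $u$, so $\operatorname{cf}u>\mathfrak c$. Since $O^A_u\in G$, every $W_{\sigma_k}$ meets $O^A_u$. By the Claim, $W_{\sigma_k}$ is $(A,u)$-unstable for all $k>k_0$.

Fix such a $k$, put $t=t(\sigma_k)$, and let $\xi$ be the critical challenge of $W_{\sigma_k}$. Then $\Xi_{\sigma_k}(A)=\{\xi\}$ and $\xi<g(n)$. So $C_{\alpha_k}$ forces $\dot h(t,n)=*$, for the name $\dot h$ of stage $\alpha_k$. It follows that
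$$C_{\alpha_k}\cap U_{\sigma_k}\cap O^A_\xi=\emptyset.$$
Indeed, if nonempty, this set would also force $\dot\sigma_t=\sigma_k$, $\dot A_n=A$ and $\dot g(n)<\xi$, and hence $\dot h(t,n)\ne*$.

The open set $U_{\sigma_{k+1}}=C_{\alpha_k}\cap U_{\sigma_k}$ therefore misses $\overline{O^A_\xi}$. It contains $\overline{W_{\sigma_{k+1}}}$, so $W_{\sigma_{k+1}}$ answers the critical challenge of $W_{\sigma_k}$. By (R), the ranks of the sets $W_{\sigma_k}$, $k>k_0$, form an infinite decreasing sequence of ordinals. This is impossible.

Consequently, for every $n$,
$$g(n)=\min_k u_{\sigma_k}(A_n).$$
The function $A\mapsto\min_ku_{\sigma_k}(A)$ belongs to $\mathbf V$, and it computes $A_{n+1}$ from $A_n$. So the generic branch belongs to $\mathbf V$, contradicting (T3).

### 6.2. The case $\kappa>\omega$

By Corollary 3.2(a), $X$ is $\kappa$-resolvable, so $\kappa<\mu$. It suffices to show that $\mathbb P$ adds no subsets of $\kappa$. For then Lemma 5.2 applies to $\dot y(\alpha)=\dot a{\restriction}\alpha$. It puts a cofinal sequence of restrictions of the generic branch into $\mathbf V$, and hence the branch itself, contradicting (T3).

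Suppose that $W_*$ forces $\dot x:\kappa\to2$ to be new. By (T0), it forces $\dot x$ to be fresh. Use the notation of Lemma 3.1 for $\dot x$. For $\alpha<\kappa$ we have $|T_\alpha|\le2^{|\alpha|}$ and $|T_\alpha|<\hat c(X)$.

Suppose first that alternative (2) of Theorem A holds at $\kappa$. The cardinal $\hat c(X)$ is uncountable and regular (Erdős–Tarski; see [3, 6]). Hence $\lambda=\sup_n|T_{\delta_n}|$ satisfies $\lambda<\hat c(X)$ and $\lambda\le2^{<\kappa}$. Since $Z_\delta$ embeds in $\lambda^\omega$, Corollary 3.2(b) makes $W_*$ $\mu$-resolvable, a contradiction.

Now suppose that alternative (1) holds. Give the set ${}^\rho2$ the discrete topology. We prove the following by induction on infinite cardinals $\rho<\kappa$.

**$(P_\rho)$** For any continuous maps $\varphi_\delta:Z_\delta\to({}^\rho2)^\omega$, $\delta\in E$, densely many conditions below $W_*$ realize no Cantor set $K\subseteq Z_\delta$, for any $\delta$, on which $\varphi_\delta$ is injective.

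The set of conditions in question is downward closed.

For $\rho=\omega$, give $p\in Y_\delta$ the color of $\varphi_\delta(s(p))$ in a Bernstein coloring of $({}^\omega2)^\omega$, reduced to $\mu$ colors. Then (†) gives $(P_\omega)$.

Let $\rho>\omega$. If $2^\rho=2^{\rho'}$ for some infinite $\rho'<\rho$, then $(P_\rho)$ is equivalent to $(P_{\rho'})$.

Otherwise $\rho$ is regular. Indeed, by (1) the continuum function is eventually constant below $\rho$. For singular $\rho$, the Bukovský–Hechler theorem [3] says that $2^\rho$ equals this eventual value.

For $\xi<\rho$, obtain $\varphi^\xi_\delta$ by restricting each coordinate of $\varphi_\delta$ to $\xi$. The induction hypothesis gives a dense set of conditions for each family $(\varphi^\xi_\delta)_{\delta\in E}$. By (T0), the intersection of these $\rho$ sets is dense below $W_*$.

Suppose $\varphi_\delta$ is injective on a Cantor set $K$. Each of its coordinates takes finitely many values on $K$. Since $\operatorname{cf}\rho>\omega$, restriction to some $\xi<\rho$ separates all these countably many values. Then $\varphi^\xi_\delta$ is injective on $K$, so no condition in the intersection realizes $K$. This proves $(P_\rho)$.

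Finally, by (1), choose an infinite $\rho<\kappa$ with $2^\rho$ maximal. Every $Z_\delta$ embeds in $({}^\rho2)^\omega$. Applying $(P_\rho)$ to these embeddings gives a condition below $W_*$ that realizes no Cantor set. This contradicts Lemma 3.1 and completes the proof of Theorem A. ∎
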